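\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\tilde D}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A One-Scale Proof of Optimal Regularity for the\\ Parabolic No-Sign Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Andersson, Lindgren and Shahgholian proved that solutions of
$$
\Delta u-\frac{\partial u}{\partial t}=f\chi_{\{u\ne0\}}
$$
have locally bounded $D^2u$ and $u_t$ whenever the heat equation with right hand side $f$ has a solution with this property. We give a short proof of their theorem, with the same estimate.

The argument takes place at a single scale, selected by the density of the set $\{u=0\}$. It needs no BMO estimates, no approximating polynomials and no iteration.
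\end{abstract}

\section{Introduction}
This paper contains an elementary proof of the interior $W^{2,1}_\infty$ estimate for the parabolic no-sign obstacle problem
\begin{equation}\label{main}
Hu:=\Delta u-\frac{\partial u}{\partial t}=f\chi_{\{u\ne0\}}\quad\text{in }Q_1^-=B_1\times(-1,0].
\end{equation}
The equation is understood in the sense of distributions. Boundary values play no role, so none are prescribed.

One cannot go beyond $W^{2,1}_\infty$, because $\frac12(x_1^+)^2$ and $-(t+\frac18)^+$ are solutions with $f=1$. Some hypothesis on $f$ is also unavoidable, because a solution without zeros satisfies $Hu=f$. The following result of Andersson, Lindgren and Shahgholian \cite[Theorem 1]{ALSpar} is thus sharp in both respects.

\begin{thm}\label{main1}
Suppose that $f=Hv$ with $v\in W^{2,1}_\infty(Q_1^-)$. Then every solution $u\in L^1(Q_1^-)$ of \eqref{main} belongs to $W^{2,1}_\infty(Q_{1/2}^-)$, and
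\begin{multline}\label{mainest}
\|D^2u\|_{L^\infty(Q_{1/2}^-)}+\|u_t\|_{L^\infty(Q_{1/2}^-)}\\
\le C\big(\|u\|_{L^1(Q_1^-)}+\|D^2v\|_{L^\infty(Q_1^-)}+\|v_t\|_{L^\infty(Q_1^-)}\big)
\end{multline}
with a constant $C$ that depends only on the dimension.
\end{thm}

To explain what is being simplified, we recall the earlier approaches. For constant $f$ the regularity is due to Caffarelli, Petrosyan and Shahgholian \cite{CPS}, who applied a monotonicity formula to the derivatives of $u$. The almost monotonicity formula of Edquist and Petrosyan \cite{EP} carries this method as far as Lipschitz $f$.

The sharp hypothesis was reached in \cite{ALSell} for the Laplacian and in \cite{ALSpar} for the heat operator. There, BMO estimates provide a quadratic polynomial that approximates $u$ at each dyadic scale. At scales where this polynomial is large, the density of $\Lambda=\{u=0\}$ is shown to drop by a fixed factor. An iteration along each run of such scales bounds the polynomials. This gives quadratic growth at the free boundary, and finally \eqref{mainest}.

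Figalli and Shahgholian \cite{FSell,FSpar} streamlined the scheme and extended it to fully nonlinear operators; see also \cite{IM,MM}. Theirs is the shortest earlier argument that we know. It retains the polynomials at all scales and the decay of the density, and it concludes with a dichotomy and a pointwise Schauder theorem.

Let us describe the proof given here. The function $w=u-v$ satisfies
$$
Hw=-f\chi_\Lambda,\qquad \D^2w=-\D^2v\quad\text{a.e. in }\Lambda,
$$
where $\D^2=(D^2,\partial_t)$. So $\D^2w$ is already bounded on the set that carries $Hw$, and the task is to transfer this bound to a point $X^0\notin\Lambda$. Let $\lambda_s$ be the density of $\Lambda$ in $Q_s^-(X^0)$, and
$$
\text{choose the radius $r$ that maximizes }\ \frac{\lambda_s}{s}.
$$
Below this scale $\Lambda$ is thin, since $\lambda_s\le s/r$. Hence the part of $Hw$ in $Q_{2r}^-(X^0)$ contributes a bounded amount to $\D^2w(X^0)$. At this scale $\Lambda$ is doubling, since $\lambda_{2r}\le2\lambda_r$. Hence, by the $L^2$ estimate, the same part contributes a bounded amount at some point $X\in\Lambda\cap Q_r^-(X^0)$. The rest of $Hw$ is far from both points, and its contributions at $X^0$ and $X$ differ by a bounded amount. Thus $\D^2w(X^0)-\D^2w(X)$ is bounded, which is what we need.

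Two ideas in this argument are borrowed. Subtracting $v$ and testing the $L^2$ estimate on $\Lambda$, where $\D^2u=0$, comes from \cite{ALSell,ALSpar}. Passing to a doubling scale below which a measure decays is how Nazarov, Treil and Volberg prove Cotlar's inequality for non-doubling measures; see the Key Lemma in the arXiv version of \cite{NTV}, for which they credit the inspiration to David and Mattila \cite{DM}. Proposition \ref{key} below is a parabolic version of that lemma for Lebesgue measure restricted to $\Lambda$, and we prove it in full. Our contribution is the observation that this linear inequality, applied at points outside $\Lambda$, replaces the whole multiscale scheme.

Besides the heat kernel, we use three textbook facts: the interior estimate for caloric functions, the vanishing of weak derivatives on level sets, and Plancherel's theorem. The proof depends on linearity and does not recover the fully nonlinear results above. We also do not revisit the free boundary theorem of \cite{ALSpar}, which takes Theorem \ref{main1} as an input.

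\subsection{Notation and assumptions}
The letter $C$ denotes constants that depend only on the space dimension $n$. The $L^\infty$ norm over a null set is zero. We write
$$
\begin{array}{ll}
X=(x,t),\ X^0=(x^0,t^0),\ Y & \text{- points of }\R^n\times\R\\
\|X\|=\max(|x|,|t|^{1/2}) & \text{- the parabolic norm, which is subadditive}\\
Q_r^-=\{X:\|X\|<r,\ t\le0\} & \text{- a half cylinder, of measure }|B_1|r^{n+2}\\
Q_r^-(X^0)=X^0+Q_r^- & \text{- its translate}\\
\nabla u,\ D^2u & \text{- the gradient and Hessian in }x\\
\D^2u=(D^2u,u_t) & \text{- with }|\D^2u|^2=\sum_{i,j}u_{x_ix_j}^2+u_t^2\\
W^{2,1}_p & \text{- the functions with }u,\nabla u,\D^2u\in L^p.
\end{array}
$$

\section{Parabolic preliminaries}
We quote two classical results. The first is in \cite[Section 2.3.3]{Evans} for classical solutions and extends to distributional ones by mollification.

\begin{lem}\label{caloric}
If $h\in L^1(Q_1^-)$ and $Hh=0$, then $h$ is smooth in $Q_1^-$, up to and including $t=0$, and
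$$
\sup_{Q_{1/2}^-}|\D^2h|\le C\|h\|_{L^1(Q_1^-)}.
$$
\end{lem}

\begin{lem}\label{level}
If $u\in W^{2,1}_{2,\mathrm{loc}}(Q_1^-)$, then $\D^2u=0$ a.e. in $\{u=0\}$.
\end{lem}
\begin{proof}
The first derivatives of a Sobolev function vanish a.e. on its zero set \cite[Lemma 7.7]{GT}. Thus $u_t=0$ and $\nabla u=0$ a.e. in $\{u=0\}$. Applying the same fact to $u_{x_i}(\cdot,t)$ for a.e. $t$ gives $D^2u=0$ a.e. in $\{\nabla u=0\}$.
\end{proof}

\section{The operator $T$ and some technical results}
Let $\Phi(x,t)=-(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$ and $\Phi(x,t)=0$ for $t\le0$, so that $H\Phi=\delta_0$. Away from the origin $\Phi$ is smooth, and there we set $K=\D^2\Phi$.

\begin{definition}
For a bounded measurable function $F$ on $\R^{n+1}$ that vanishes outside $Q_1^-$, let $TF=\D^2(\Phi*F)$, in the sense of distributions.
\end{definition}

Outside the support of $F$ we may differentiate under the integral sign. There $\Phi*F$ is smooth and
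\begin{equation}\label{rep}
TF(X)=\int K(X-Y)F(Y)\,dY.
\end{equation}
The next lemma is standard, but we include its proof.

\begin{lem}\label{potential}
Let $F$ be as in the definition.
\begin{enumerate}
\item[(a)] The function $z=\Phi*F$ is continuous, $Hz=F$, and $|z|+|\nabla z|\le C\|F\|_{L^\infty}$ in $Q_1^-$.
\item[(b)] $\|TF\|_{L^2(\R^{n+1})}\le\|F\|_{L^2(\R^{n+1})}$.
\item[(c)] $|K(Y)|\le C\|Y\|^{-n-2}$, and for all $r>0$ and $\|X\|\le r$,
$$
\int_{\|Y\|\ge2r}|K(X-Y)-K(-Y)|\,dY\le C.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $H\Phi=\delta_0$ and, for $t>0$, $\int|\Phi(x,t)|\,dx=1$ and $\int|\nabla\Phi(x,t)|\,dx=Ct^{-1/2}$.

For (b), let $\e>0$. The function $\Phi_\e=e^{-\e t}\Phi$ is integrable, with Fourier transform $-(\e+|\xi|^2+i\tau)^{-1}$. Since
$$
\sum_{j,k}\xi_j^2\xi_k^2+\tau^2=|\xi|^4+\tau^2\le\big|\e+|\xi|^2+i\tau\big|^2,
$$
Plancherel's theorem gives $\|\D^2(\Phi_\e*F)\|_{L^2}\le\|F\|_{L^2}$. As $\e\to0$, $\Phi_\e*F\to\Phi*F$ locally uniformly, and (b) follows.

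For (c), the homogeneity $K(sx,s^2t)=s^{-n-2}K(x,t)$ yields
$$
|K(Y)|+\|Y\|\,|\nabla K(Y)|+\|Y\|^2|K_t(Y)|\le C\|Y\|^{-n-2}.
$$
If $\|X\|\le r\le\|Y\|/2$, every point of the segment from $-Y$ to $X-Y$ has parabolic norm at least $\|Y\|/2$. Hence
$$
|K(X-Y)-K(-Y)|\le C\big(r\|Y\|^{-n-3}+r^2\|Y\|^{-n-4}\big)\le Cr\|Y\|^{-n-3}.
$$
Finally, $\int_{\|Y\|\ge2r}\|Y\|^{-n-3}\,dY=C\int_{2r}^\infty s^{-2}\,ds\le C/r$.
\end{proof}

\section{The key proposition}
The following statement transfers a bound for $TF$ from a set that carries $F$ to a point outside it. What matters is that the constant does not depend on the distance between the two.

\begin{prop}\label{key}
Let $E\subset Q_1^-$ be a measurable set at positive distance from the origin, and let $F$ be measurable with $|F|\le M\chi_E$. Then
$$
|TF(0)|\le\|TF\|_{L^\infty(E\cap Q_{1/2}^-)}+CM.
$$
\end{prop}
\begin{proof}
We may assume that $|E|>0$. For $s>0$ put
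$$
\lambda_s=\frac{|E\cap Q_s^-|}{|Q_s^-|}\in[0,1].
$$
The function $s\mapsto\lambda_s/s$ is continuous, vanishes for small $s$, and tends to zero as $s\to\infty$. It therefore attains a positive maximum at some $r>0$. From $\lambda_s\le(s/r)\lambda_r$ we obtain
\begin{equation}\label{thin}
\lambda_s\le\frac sr\quad\text{for all }s>0
\end{equation}
and, taking $s=2r$,
\begin{equation}\label{doubling}
0<|E\cap Q_{2r}^-|\le2^{n+3}|E\cap Q_r^-|.
\end{equation}
Split $F=F_1+F_2$, where $F_1=F\chi_{Q_{2r}^-}$.

By Lemma \ref{potential}(c), the integral of $|K(-Y)F(Y)|$ over a shell $Q_s^-\setminus Q_{s/2}^-$ is at most $CM\lambda_s$. Summing over $s=2^{1-j}r$ and using \eqref{rep} and \eqref{thin}, we get
\begin{equation}\label{near0}
|TF_1(0)|\le CM\sum_{j=0}^\infty2^{1-j}\le CM.
\end{equation}
If $r\ge1/2$, then $F=F_1$ and the proof is finished. Assume from now on that $r<1/2$.

Since $F$ vanishes for $t>0$, the function $F_2$ is supported in $\{\|Y\|\ge2r\}$. So \eqref{rep} and Lemma \ref{potential}(c) give
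\begin{equation}\label{far}
|TF_2(0)-TF_2(X)|\le CM\quad\text{for all }X\in Q_r^-.
\end{equation}

By Lemma \ref{potential}(b) and \eqref{doubling},
$$
\int_{E\cap Q_r^-}|TF_1|^2\le\int|F_1|^2\le M^2|E\cap Q_{2r}^-|\le2^{n+3}M^2|E\cap Q_r^-|.
$$
Hence, for all $X$ in a subset of $E\cap Q_r^-$ of positive measure,
\begin{equation}\label{nearX}
|TF_1(X)|\le2^{(n+3)/2}M.
\end{equation}
Almost every such $X$ also satisfies $|TF(X)|\le\|TF\|_{L^\infty(E\cap Q_{1/2}^-)}$ and
$$
TF(0)=TF(X)+TF_1(0)+\big(TF_2(0)-TF_2(X)\big)-TF_1(X).
$$
The last three terms are bounded by \eqref{near0}, \eqref{far} and \eqref{nearX}.
\end{proof}

\section{Proof of the main result}
It remains to apply Proposition \ref{key} to $H(u-v)$.

\begin{proof}[Proof of Theorem \ref{main1}]
Set
$$
L=\|u\|_{L^1(Q_1^-)}+\|D^2v\|_{L^\infty(Q_1^-)}+\|v_t\|_{L^\infty(Q_1^-)},
$$
so that $|f|\le CL$. Pick a time $t_1$ with $\|D^2v(\cdot,t_1)\|_{L^\infty(B_1)}\le L$, and subtract from $v$ the first order Taylor polynomial of $v(\cdot,t_1)$ at $x=0$. This changes neither $f$ nor $L$. Since $|v_t|\le L$, we now have $|v|\le CL$ in $Q_1^-$.

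The function $Hu$ is bounded. If we extend it by zero outside $Q_1^-$, then $u-\Phi*(Hu)$ is integrable and caloric in $Q_1^-$. By Lemmas \ref{caloric} and \ref{potential}, $u$ is continuous (after a change on a null set), $u\in W^{2,1}_{2,\mathrm{loc}}(Q_1^-)$, and $u$ and $\nabla u$ are bounded in $Q_{1/2}^-$. In particular $\Lambda=\{u=0\}$ is relatively closed in $Q_1^-$, and Lemma \ref{level} shows that $\D^2u=0$ a.e. in $\Lambda$. Thus $w=u-v$ satisfies
\begin{equation}\label{w}
Hw=-f\chi_\Lambda,\qquad|\D^2w|\le L\ \text{ a.e. in }\Lambda,\qquad\|w\|_{L^1(Q_1^-)}\le CL.
\end{equation}
Outside $\Lambda$ the function $w$ is caloric, and hence smooth.

Fix $X^0\in Q_{1/2}^-\setminus\Lambda$. Since $Q_{1/2}^-(X^0)\subset Q_1^-$, we can define, for $(x,t)\in Q_1^-$,
$$
w_0(x,t)=4w\big(x^0+\tfrac x2,\,t^0+\tfrac t4\big),\qquad
E=\big\{(x,t)\in Q_1^-:\big(x^0+\tfrac x2,\,t^0+\tfrac t4\big)\in\Lambda\big\}.
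$$
The set $E$ is at positive distance from the origin. Let $F=Hw_0$ in $Q_1^-$ and $F=0$ elsewhere, so that $|F|\le CL\chi_E$. The function $h=w_0-\Phi*F$ is caloric in $Q_1^-$, and $\|h\|_{L^1(Q_1^-)}\le CL$ by \eqref{w} and Lemma \ref{potential}(a). Lemma \ref{caloric} gives
\begin{equation}\label{compare}
|\D^2w_0-TF|=|\D^2h|\le CL
\end{equation}
a.e. in $Q_{1/2}^-$, and also at the origin, near which all three functions are smooth.

By \eqref{w} and \eqref{compare}, $|TF|\le CL$ a.e. in $E\cap Q_{1/2}^-$. Proposition \ref{key} then yields $|TF(0)|\le CL$, and \eqref{compare} at the origin gives
$$
|\D^2w(X^0)|=|\D^2w_0(0)|\le CL.
$$
As $X^0$ was arbitrary, $|\D^2u|\le|\D^2w|+|\D^2v|\le CL$ a.e. in $Q_{1/2}^-\setminus\Lambda$. Together with $\D^2u=0$ a.e. in $\Lambda$, this proves \eqref{mainest}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSell}
J. Andersson, E. Lindgren and H. Shahgholian,
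Optimal regularity for the no-sign obstacle problem,
\emph{Comm. Pure Appl. Math.} 66 (2013), 245--262.

\bibitem{ALSpar}
J. Andersson, E. Lindgren and H. Shahgholian,
Optimal regularity for the parabolic no-sign obstacle type problem,
\emph{Interfaces Free Bound.} 15 (2013), 477--499; arXiv:1210.2849.

\bibitem{CPS}
L. Caffarelli, A. Petrosyan and H. Shahgholian,
Regularity of a free boundary in parabolic potential theory,
\emph{J. Amer. Math. Soc.} 17 (2004), 827--869.

\bibitem{DM}
G. David and P. Mattila,
Removable sets for Lipschitz harmonic functions in the plane,
\emph{Rev. Mat. Iberoamericana} 16 (2000), 137--215.

\bibitem{EP}
A. Edquist and A. Petrosyan,
A parabolic almost monotonicity formula,
\emph{Math. Ann.} 341 (2008), 429--454.

\bibitem{Evans}
L. C. Evans,
\emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{FSell}
A. Figalli and H. Shahgholian,
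A general class of free boundary problems for fully nonlinear elliptic equations,
\emph{Arch. Ration. Mech. Anal.} 213 (2014), 269--286.

\bibitem{FSpar}
A. Figalli and H. Shahgholian,
A general class of free boundary problems for fully nonlinear parabolic equations,
\emph{Ann. Mat. Pura Appl.} 194 (2015), 1123--1134; arXiv:1309.0782.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{IM}
E. Indrei and A. Minne,
Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1259--1277.

\bibitem{MM}
V. Magnani and A. Minne,
Optimal regularity of solutions to no-sign obstacle-type problems for the sub-Laplacian,
arXiv:1907.02372.

\bibitem{NTV}
F. Nazarov, S. Treil and A. Volberg,
Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces,
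\emph{Internat. Math. Res. Notices} 1998, no. 9, 463--487; arXiv:math/9711210.

\end{thebibliography}

\end{document}
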